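\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\sep}{\mathrm{sep}}
\newcommand{\w}{\omega}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\kras}{kras}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{Minimal pairs, decomposition groups and implicit constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutta bounded the implicit constant field of a valuation transcendental extension from above and below in terms of a minimal field of definition. We give a short proof of these bounds which treats the residue transcendental and value transcendental cases at once. It uses only the conjugation theorem, the basic properties of the henselization and the definition of the absolute ramification field. We also give a short proof of the criterion for the upper bound to be attained.
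\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\nu)$ be a valued field and $\w$ an extension of $\nu$ to the rational function field $K(x)$. One calls $\w$ \textbf{value transcendental} if $\w K(x)/\nu K$ is not a torsion group, \textbf{residue transcendental} if the residue field extension $K(x)\w|K\nu$ is transcendental, and \textbf{valuation transcendental} in either case. Such a valuation is described by a minimal pair of definition $(a,\gamma)$, and $K(a)$ is then called a \textbf{minimal field of definition}. Once $\w$ is extended to $\overline{K(x)}$, it also determines Kuhlmann's \textbf{implicit constant field} \cite{Kuh},
\[ IC(K(x)|K,\w):=\Kbar\cap K(x)^h. \]
Here $F^h$ is the henselization of $F$. We write $K^i$ and $K^r$ for the absolute inertia and ramification fields of $K$; the definitions are recalled in Section \ref{sec prelim}. The purpose of this paper is to give a simple proof of the following comparison between the two fields attached to $\w$.

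\begin{Theorem}\label{Thm bounds}
Let $(K,\nu)$ be any valued field and $\w$ a valuation transcendental extension of $\nu$ to $K(x)$. Extend $\w$ to $\overline{K(x)}$, and let $(a,\gamma)$ be a minimal pair of definition for its restriction to $\Kbar(x)$. Then
\begin{equation}\label{eqn bounds}
K(a)^h\cap K^r\subseteq IC(K(x)|K,\w)\subseteq K(a)^h.
\end{equation}
In particular,
\begin{equation}\label{eqn Dutta}
(K(a)\cap K^i)^h\subseteq (K(a)\cap K^r)^h\subseteq IC(K(x)|K,\w)\subseteq K(a)^h.
\end{equation}
\end{Theorem}

This contains the main theorem of Dutta \cite[Theorem 1.1]{D1}, where the lower bound is $(K(a)\cap K^i)^h$ for residue transcendental $\w$ and $(K(a)\cap K^r)^h$ for value transcendental $\w$. The proof given there separates the two cases. It first determines the value group and residue field of $K(x)$, by the structure theorem of Alexandru, Popescu and Zaharescu \cite{APZ} in one case and by Novacoski's theorem on key polynomials \cite{Nov} in the other. It then applies the generalized Abhyankar Lemma of Dutta and Kuhlmann \cite{DK}. The upper bound comes from Kuhlmann's result on weakly pure extensions.

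Dutta later obtained (\ref{eqn Dutta}) in both cases \cite[Theorem 1.3]{D2}, reducing it to the earlier theorem by a degree formula and an auxiliary valuation. The form (\ref{eqn bounds}) follows from this because minimal pairs remain minimal over $K^h$, a result of Nart and Novacoski \cite{NN} reproved by Dutta and Ghosh \cite{DG}. Thus our contribution is the proof and not the statement.

We use none of these results. For the lower bound, the minimality of $a$ shows that every nonzero element of $K(a)^h$ agrees with an element of $K(x)$ up to a $1$-unit (Lemma \ref{Lemma approx}). So the decomposition group of $K(x)$ moves such elements only by $1$-units. By comparing two factorizations of one polynomial, we show that an automorphism with this property fixes $K(a)^h\cap K^r$ (Lemma \ref{Lemma fix}). The upper bound is obtained by extending an automorphism. The proof is complete at the end of Section \ref{sec proof 1}.

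Several ingredients have earlier sources. Lemma \ref{Lemma approx} is a familiar property of minimal pairs; see \cite[Theorem 2.1]{APZ} and \cite[Lemma 3.2, Remark 3.3]{D1}. The argument for the upper bound is that of \cite[Lemma 3.7]{Kuh}, applied directly to the defining formula of $\w$. Lemma \ref{Lemma fix} is a form of the surjectivity statements of classical ramification theory. Our proof of it adapts the generic linear form argument, going back to Frobenius, by which residue field automorphisms are lifted to the decomposition group. The action of the decomposition group of $K(x)$ on $\Kbar$ also appears in \cite{DG} and in the recent work of Dutta and Mahboub \cite{DM}, both of which quote the upper bound from \cite{D1}. A related wildness theorem over local fields is \cite[Theorem 2.9]{PZ}.

In Section \ref{sec proof 2} we show that Lemma \ref{Lemma approx} also leads quickly to the following result. It contains the second theorem of Dutta's paper, \cite[Theorem 1.3]{D1}, and the degree formula \cite[Theorem 1.1]{D2}. Its last assertion also follows from \cite{DG}.

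\begin{Theorem}\label{Thm j}
In the situation of Theorem \ref{Thm bounds}, let $Q$ be the minimal polynomial of $a$ over $K$. Let $j$ be the number of roots $z$ of $Q$, counted with multiplicity, for which $\w(a-z)\geq\gamma$. Then
\begin{equation}\label{eqn j}
(\w K(a,x):\w K(x))\,[K(a,x)\w:K(x)\w]=j,
\end{equation}
and the second factor is $1$ if $\w$ is value transcendental. Moreover, we have $IC(K(x)|K,\w)=K(a)^h$ if and only if $j=1$.
\end{Theorem}

\section{Preliminaries}\label{sec prelim}

We work inside $\Omega:=\overline{K(x)}$. The letter $\w$ stands for the chosen valuation of $\Omega$ and for all of its restrictions. For $y,z\in\Omega^\times$ we write
\[ y\sim z \quad\text{if}\quad \w(y-z)>\w z, \]
that is, if $y/z$ is a unit with residue $1$. This is an equivalence relation. It is compatible with products and is preserved by automorphisms which preserve $\w$.

\subsection{Ramification theory}
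For a subfield $F$ of $\Omega$, the \textbf{absolute decomposition group} is
\[ D(F):=\{\sigma\in\Aut(\overline{F}|F)\mid \w\circ\sigma=\w\}. \]
It is a closed subgroup of a profinite group, hence compact. Its fixed field in $F^\sep$ is the \textbf{henselization} $F^h$. We need the following textbook facts \cite[Sections 3.2 and 5.2]{EP}.
\begin{itemize}
\item[(V1)] If $\w'$ is an extension of $\w|_F$ to $\overline{F}$, then $\w'\circ\rho=\w$ for some $\rho\in\Aut(\overline{F}|F)$.
\item[(V2)] The extension $F^h|F$ is immediate. Equivalently, for each nonzero $c\in F^h$ there is $y\in F^\times$ with $c\sim y$. Further, $L^h=L.F^h$ for $L|F$ algebraic.
\end{itemize}
The \textbf{absolute ramification field} $K^r$ is the fixed field in $K^\sep$ of
\[ G_r:=\{\sigma\in D(K)\mid \sigma c\sim c \text{ for all nonzero } c\in K^\sep\}. \]
Imposing the condition only on elements $c$ of value $0$ gives a larger group, whose fixed field is the \textbf{absolute inertia field} $K^i$. Hence $K^h\subseteq K^i\subseteq K^r$.

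\subsection{Minimal pairs}
A pair $(a,\gamma)$ with $a\in\Kbar$ is a \textbf{pair of definition} for $\w$ on $\Kbar(x)$ if
\begin{equation}\label{eqn pair}
\w\Big(\sum_i c_i(x-a)^i\Big)=\min_i\{\w c_i+i\gamma\} \quad\text{for all } c_i\in\Kbar.
\end{equation}
It is a \textbf{minimal pair of definition} if in addition, for all $z\in\Kbar$,
\begin{equation}\label{eqn minimal}
[K(z):K]<[K(a):K]\ \Longrightarrow\ \w(a-z)<\gamma.
\end{equation}
From now on, $(a,\gamma)$ satisfies (\ref{eqn pair}) and (\ref{eqn minimal}).

\section{Proof of Theorem \ref{Thm bounds}}\label{sec proof 1}

\begin{Lemma}\label{Lemma approx}
If $g\in K[x]$ is nonzero and $\deg g<[K(a):K]$, then $g(x)\sim g(a)$. Consequently, for each nonzero $c\in K(a)^h$ there is $y\in K(x)^\times$ with $c\sim y$.
\end{Lemma}

\begin{proof}
By (\ref{eqn minimal}), each root $z$ of $g$ satisfies $\w(a-z)<\gamma=\w(x-a)$, which says that $x-z\sim a-z$. Multiplying over the roots gives $g(x)\sim g(a)$. Every nonzero element of $K(a)$ is such a $g(a)$, so the second assertion follows from (V2).
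\end{proof}

\begin{Lemma}\label{Lemma fix}
Let $L|K$ be algebraic, and let $\sigma\in D(K)$ satisfy $\sigma c\sim c$ for all nonzero $c\in L^h$. Then $\sigma$ fixes every element of $L^h\cap K^r$.
\end{Lemma}

\begin{proof}
It suffices to find $\tau\in D(L)$ with $\tau c\sim\sigma c$ for all nonzero $c\in K^\sep$. Indeed, then $\tau^{-1}\sigma\in G_r$ fixes $K^r$, while $\tau$ fixes $L^h$. For each $c$ the condition on $\tau$ is closed, as it depends only on $\tau c$. By compactness of $D(L)$, we therefore need only satisfy it for finitely many given elements $c_1,\dotsc,c_m$.

Let automorphisms act on polynomials through their coefficients. Set
\[ \ell:=1+c_1Y_1+\dotsb+c_mY_m, \qquad P:=(\tau_1\ell)\dotsm(\tau_s\ell), \]
where $\tau_1\ell,\dotsc,\tau_s\ell$ are the distinct members of the $D(L)$-orbit of $\ell$, with $\tau_k\in D(L)$ and $\tau_1=\mathrm{id}$. The coefficients of $P$ are separable over $L$ and fixed by $D(L)$, so they lie in $L^h$. By hypothesis, each nonzero coefficient of $P$ is then equivalent under $\sim$ to the corresponding coefficient of $\sigma P$.

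This remains true after substituting $Y_i/c_i$ for $Y_i$ in both $P$ and $\sigma P$. The resulting polynomials are
\[ \prod_{k=1}^s\Big(1+\sum_{i=1}^m\frac{\tau_kc_i}{c_i}Y_i\Big)
\qquad\text{and}\qquad
\prod_{k=1}^s\Big(1+\sum_{i=1}^m\frac{\sigma\tau_kc_i}{c_i}Y_i\Big). \]
All the displayed fractions have value $0$. So both products have coefficients in the valuation ring, and their reductions are equal. The reduced factors are linear with constant term $1$. By unique factorization over the residue field, the first factor on the right has the same reduction as some factor on the left, say the $k$-th. This means that $\sigma c_i\sim\tau_kc_i$ for all $i$, as required.
\end{proof}

We are ready for the \textbf{proof of Theorem \ref{Thm bounds}}.

\begin{proof}
Take $\sigma\in D(K(x))$; its restriction to $\Kbar$ lies in $D(K)$. For nonzero $c\in K(a)^h$, Lemma \ref{Lemma approx} provides $y\in K(x)$ with $c\sim y$, and then
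\[ \sigma c\sim\sigma y=y\sim c. \]
By Lemma \ref{Lemma fix}, $\sigma$ fixes every element of $K(a)^h\cap K^r$. These elements are separable over $K(x)$ and $\sigma$ was arbitrary, so they lie in $K(x)^h$. This is the lower bound in (\ref{eqn bounds}).

Next take $\tau\in D(K(a))$, and extend it to an automorphism of $\Omega$ fixing $x$. Since $\tau$ fixes $x-a$, formula (\ref{eqn pair}) shows that $\w\circ\tau=\w$ on $\Kbar(x)$. By (V1) there is $\rho\in\Aut(\Omega|\Kbar(x))$ with $\tau\rho\in D(K(x))$. Hence every $c\in\Kbar\cap K(x)^h$ satisfies
\[ \tau c=\tau\rho c=c. \]
Such a $c$ is separable over $K$, because its minimal polynomials over $K$ and over $K(x)$ coincide. As $\tau$ was arbitrary, $c\in K(a)^h$. This is the upper bound.

Finally, $K(a)^h\cap K^r$ contains both $K(a)\cap K^r$ and $K^h$, hence also their compositum $(K(a)\cap K^r)^h$. Since $K^i\subseteq K^r$, we obtain (\ref{eqn Dutta}).
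\end{proof}

\section{Proof of Theorem \ref{Thm j}}\label{sec proof 2}

We use initial forms, a standard device in the theory of key polynomials (see for instance \cite{DG,NN}). For a subfield $F$ of $\Omega$, consider the graded integral domain
\[ \gr F:=\bigoplus_{\delta\in\w F}\{y\in F\mid\w y\geq\delta\}/\{y\in F\mid \w y>\delta\}\ \subseteq\ \gr\Omega, \]
and denote its fraction field by $\widetilde{F}$. The \textbf{initial form} $\init(y)$ of $y\neq0$ is its class in degree $\w y$. Initial forms are multiplicative, and $\init(y)=\init(z)$ means $y\sim z$. For a finite sum $y=\sum y_i$ of nonzero terms, let $S$ be the sum of the $\init(y_i)$ over the terms of least value. Then $S\neq0$ if and only if $\w y=\min\w y_i$, and in that case $S=\init(y)$.

For a finite extension $F'|F$ we have
\begin{equation}\label{eqn ef}
[\widetilde{F'}:\widetilde{F}]=(\w F':\w F)\,[F'\w:F\w].
\end{equation}
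Indeed, choose $u_p\in F'$ whose values represent the cosets of $\w F$ in $\w F'$, and units $u'_q\in F'$ whose residues form a basis of $F'\w|F\w$. Comparing homogeneous components shows that the $\init(u_pu'_q)$ form a basis of $\gr F'$ over $\gr F$.

We turn to the \textbf{proof of Theorem \ref{Thm j}}.

\begin{proof}
Set $k:=\widetilde{K(a)}$, $t:=\init(x-a)$ and $q:=\init(Q(x))$. By (\ref{eqn pair}), every nonzero polynomial $\sum c_i(x-a)^i$ over $\Kbar$ has initial form $\sum\init(c_i)t^i$, the sum being taken over the terms of least value. In particular such a sum never vanishes. So $t$ satisfies no homogeneous relation over $\gr\Kbar$, and is therefore transcendental over it. We also see that
\[ \widetilde{K(a,x)}=k(t) \quad\text{and}\quad q\in k[t]. \]
For $z\in\Kbar$, the initial form of $x-z=(x-a)+(a-z)$ has degree $1$ in $t$ if $\w(a-z)\geq\gamma$, and degree $0$ otherwise. Thus $q$ has degree $j\geq1$ in $t$, and is transcendental over $k$.

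Write a nonzero $f\in K[x]$ as $\sum f_iQ^i$ with $f_i\in K[x]$ and $\deg f_i<\deg Q$. By Lemma \ref{Lemma approx}, each nonzero $f_i$ has initial form in $k$. Since $q$ is transcendental over $k$, the initial forms of the terms of least value cannot cancel, and so $\init(f)\in k[q]$. The same lemma gives $k\subseteq\widetilde{K(x)}$. Hence $\widetilde{K(x)}=k(q)$, and (\ref{eqn j}) follows from (\ref{eqn ef}) and $[k(t):k(q)]=j$.

If $\w$ is value transcendental, then $\gamma$ is not torsion modulo $\w\Kbar$, so the nonzero terms in (\ref{eqn pair}) have distinct values. Every nonzero element of $K(a,x)$ is then equivalent to some $c(x-a)^i$ with $c\in K(a)$ and $i\in\mathbb{Z}$, and $i=0$ if the element has value $0$. Therefore $K(a,x)\w=K(a)\w$, which lies in $K(x)\w$ by Lemma \ref{Lemma approx}.

If $j>1$, then $K(a,x)|K(x)$ is not immediate by (\ref{eqn j}), and so $a\notin K(x)^h$ by (V2). Suppose that $j=1$. Then $a$ is a simple root of $Q$, hence separable over $K$. Each $\sigma\in D(K(x))$ satisfies $\w(x-\sigma a)=\gamma$, so $\w(a-\sigma a)\geq\gamma$, and $j=1$ forces $\sigma a=a$. Thus $IC(K(x)|K,\w)$ contains $a$. By Theorem \ref{Thm bounds} it lies between $K^h$ and $K(a)^h=K^h(a)$, so it equals $K(a)^h$.
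\end{proof}

\begin{Remark}
To recover \cite[Theorem 1.3]{D1}, let $a\notin K$ be separable over $K$, and let $\kras(a,K)$ be the largest value of a difference of two distinct conjugates of $a$. If $\gamma>\kras(a,K)$, then $j=1$. If $\nu$ extends uniquely to $K(a)$, then by (V1) the group $D(K)$ is transitive on the conjugates of $a$. In that case $\kras(a,K)=\w(a-z)$ for some conjugate $z\neq a$, and $\gamma\leq\kras(a,K)$ gives $j>1$. All three parts of the cited theorem now follow from Theorem \ref{Thm j}.
\end{Remark}

\end{document}
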